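# A Weyl law for weak-field Stark resonances, and the Herbst–Rama conjecture in dimension at least two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the resonances of $-\Delta+fx_1+V$ on $\mathbb R^d$, $d\ge2$, as $f\downarrow0$, for bounded compactly supported $V$. A fixed disc contains $O(f^{-d}|\log f|^{1-d})$ resonances. For almost every potential in natural families, and for $f$ outside a set of finite logarithmic measure, they obey a Weyl law of exactly this order. Its density is explicit, independent of $V$, and positive throughout the sector $-2\pi/3<\arg z<0$. For a large class of axisymmetric potentials the resonances fill this sector with no exceptional parameters. In both cases every pre-existing resonance in the sector is a limit of Stark resonances, and the number of Stark resonances near it tends to infinity.

## 1. Introduction

Let $L^\infty_c$ denote the real, bounded, compactly supported functions on $\mathbb R^d$. Write $x=(x_1,x')$ and
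$$H_f^0=-\Delta+fx_1,\qquad H_f=H_f^0+V,\qquad V\in L_c^\infty,\quad f>0 .$$
Let $\mathbb B$ be a ball about $0$ containing $\operatorname{supp}V$. The operator $R^+(z)=1_{\mathbb B}(H^0_f-z)^{-1}1_{\mathbb B}$ continues from the upper half-plane $\mathbb C_+$ to an entire function.

The *resonances* of $H_f$ are the poles of the continued cut-off resolvent $R^+(1+VR^+)^{-1}$. Equivalently, they are the points where $1+VR^+(z)$ is not invertible. Let $\nu_f$ be their counting measure, with the usual (Gohberg–Sigal) multiplicities.

### Previous results

Herbst and Rama [HR] asked whether a resonance of $-\Delta+V$ is a limit of resonances of $H_f$ as $f\downarrow0$. In two one-dimensional models they proved that it is not: in the regions they consider, all Stark resonances satisfy $|\operatorname{Im}z|\le Cf$. They conjectured similar behaviour for more realistic models. Jensen and Yajima [JY] proved this non-convergence for a class of finite rank perturbations on the line, and Herbst and Mavi [HM] treated two delta potentials.

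The best result for local potentials is due to Froese and Herbst [FH], for $d=1$. Put
$$\Sigma=\{z\neq0:-2\pi/3<\arg z<0\}.$$
They showed that resonances crowd along the two boundary rays of $\Sigma$, and that inside $\Sigma$ they can converge only to zeros of a continued reflection coefficient. They describe their results in higher dimensions as "only a start on the problem". I know of no earlier theorem giving the number or the limit set of the resonances in $\Sigma$ for $d\ge2$. Individual field-induced resonances in three dimensions have been studied in the physics literature [GT].

### New results

Throughout, $d\ge2$ and
$$M=M(f)=\frac{1}{f^{d}\,(\log(1/f))^{d-1}},\qquad 
d\mu(z)=\frac{2|z|}{\pi\,(d-2)!}\Big(\frac23\,|\operatorname{Im}z^{3/2}|\Big)^{d-2}1_\Sigma(z)\,d^2z ,$$
where $d^2z$ is area measure.

**Theorem A (upper bound).** For every $V\in L^\infty_c$ and $r>0$, we have $\nu_f(\{|z|\le r\})=O(M)$ as $f\downarrow0$.

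**Theorem B (Weyl law).** Let $\mathcal V\subset L_c^\infty$ be a finite-dimensional real vector space containing a nonzero function $W\ge0$. For Lebesgue-almost every $V\in\mathcal V$ there is a set $E\subset(0,1)$ with $\int_E df/f<\infty$ such that
$$\lim_{f\downarrow0,\ f\notin E}\ \frac1M\int\phi\,d\nu_f=\int\phi\,d\mu\qquad\text{for all }\phi\in C_c(\mathbb C).$$

If $V\ne0$ has one sign, Theorem B applies to $gV$ for almost every $g\in\mathbb R$. For arbitrary $V\neq 0$, it applies to $g_+V_+-g_-V_-$ for almost every $(g_+,g_-)$. No symmetry or smoothness is needed. In three dimensions it gives
$$\nu_f(\{|z|\le r\})\sim\frac{32}{81\pi}\,\frac{r^{9/2}}{f^3\log^2(1/f)} .$$

The next theorem has no exceptional sets.

**Theorem C.** Let $d\ge3$ and $V=V(x_1,|x'|)\in L_c^\infty$. Suppose that, for some $\varrho\ge0$, $V$ has one sign on $\{|x'|>\varrho\}$ and is not almost everywhere zero there. Then for every nonempty open set $\mathcal O\subset\Sigma$ there is $c>0$ such that, for all small $f$,
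$$\nu_f(\mathcal O)\ge c\,f^{1-d}(\log(1/f))^{2-d}.$$

This includes spherical barriers, the standard examples of shape resonances.

**Consequence for the conjecture.** In the setting of Theorem C, or of Theorem B with $f\notin E$, every point of $\Sigma$ is a limit of Stark resonances. So the conjectured extension of the non-convergence theorems of [HR, JY] is false for local potentials in every dimension $d\ge2$. Pre-existing resonances are nevertheless unstable, for the opposite reason: the total multiplicity in every neighbourhood tends to infinity.

I do not know whether the exceptional sets in Theorem B can be removed for $V\ne0$. Coulomb tails and many-body systems are not treated here.

### Idea of the proof

The field returns an outgoing wave to the scatterer, amplified by a factor $e^{\sigma(z)/f}$, where $\sigma>0$ in $\Sigma$. A partial wave of degree $j$ loses a factor of roughly $j^{-2j}$. Hence about $(f\log(1/f))^{1-d}$ partial waves take part, whereas in dimension one there is only one.

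This gives a sharp upper bound for a Fredholm determinant (§4). We prove a matching lower bound at one point where the dilation parameter and the coupling constant are complex (§§5–6). The maximum principle then carries it to almost all physical parameters (§7). Theorem C is proved separately, using sectors of large angular momentum (§8).

The use of several complex variables to count resonances of generic potentials is due to Christiansen [C]. See [DV, Cu] for generic high-energy asymptotics without a field.

## 2. Notation and standard tools

Put
$$\ell=\log(1/f),\qquad N=\frac1{f\ell},\qquad \varepsilon=\frac{\log\ell}{\ell}.$$
Then $M=N^d\ell$, $\ \varepsilon M=N^d\log\ell$ and $\log N=\ell(1-\varepsilon)$. We always take $f$ small. Positive constants $C,c$ do not depend on $f$ and may change from line to line.

Define
$$\sigma(z)=-\tfrac43\operatorname{Im}z^{3/2}\quad(z\in\mathbb C_-),\qquad \Psi(s)=\frac{2^{2-d}}{d!}\,s_+^d .$$
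Let $U=\Psi\circ\sigma$ on $\mathbb C_-$ and $U=0$ elsewhere. Then $U$ is $C^1$ and vanishes outside $\Sigma$. Since $\sigma$ is harmonic and $|\nabla\sigma|^2=4|z|$,
$$\mu=\frac1{2\pi}\Delta U. \tag{1}$$

Let $\mathcal A=\{\alpha\in\mathbb N_0^d:\alpha_1\le1\}$. Comparison with an integral gives
$$\sum_{\alpha\in\mathcal A}(X-2|\alpha|)_+=\Psi(X)+O\big((1+X)^{d-1}\big)\qquad(X\ge0). \tag{2}$$

We use the following known facts. Here $s_j$ denotes singular values and $\|\cdot\|_p$ the Schatten norms.

**(T1) Trace ideals [S].** For trace class $X,Y$,
$$|\det(1+X+Y)|\le e^{\|X\|_1}\prod_j(1+s_j(Y)).$$
Horn's inequality states that $\prod_{j\le n}s_j(XY)\le\prod_{j\le n}s_j(X)s_j(Y)$. If nonincreasing nonnegative sequences satisfy $\prod_{j\le n}a_j\le\prod_{j\le n}b_j$ for all $n$, then $\prod(1+a_j)\le\prod(1+b_j)$. The trace norm of an integral operator on $\mathbb B$ is bounded by a $C^{k}$ norm of its kernel on a larger ball, with $k=k(d)$.

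**(T2) Remez inequality [BG].** Let $\|P\|$ be the Euclidean norm of the coefficients of a polynomial $P$. If $0\le W\in L_c^\infty$ is nonzero, then $\|P\|\le C^{1+\deg P}\|W^{1/2}P\|_{L^2}$, with $C=C(W)$.

**(T3) Subharmonic functions.** A family of subharmonic functions on a disc with a common majorant $C|\operatorname{Im}z|^{-C}$ is locally uniformly bounded above [D]. If it is also bounded below at one point, it is precompact in $L^1_{\rm loc}$, with subharmonic limits. If $v_j\to v$ is such a limit, then $\limsup\max_Kv_j\le\max_Kv$ for compact $K$ [H, Theorem 4.1.9].

We also need a standard form of Cartan's estimate.

**Lemma 1.** Let $\Omega\subset\mathbb C^q$ be a domain, $K\subset\Omega$ a compact set, and $I\subset\Omega$ a product of $q$ nondegenerate closed line segments. There are $C,c>0$ with the following property. If $F$ is holomorphic on $\Omega$, $|F|\le1$, and $\max_K|F|\ge e^{-\eta}$ with $\eta>0$, then $\max_I|F|\ge e^{-C\eta}$ and
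$$\operatorname{meas}\{\zeta\in I:|F(\zeta)|<e^{-t}\}\le Ce^{-ct/\eta}\qquad(t>0).$$

*Proof.* Apply the two-constants theorem in each variable near the centre of $I$, and then the three-circles theorem along chains of balls. This gives $\max_K|F|\le(\max_I|F|)^\theta$ for a fixed $\theta>0$. So $|F(\zeta_0)|\ge e^{-C\eta}$ at some $\zeta_0\in I$.

On each segment in $I$ starting at $\zeta_0$, Cartan's one-variable estimate [L, Lecture 11] bounds the length of $\{|F|<e^{-t}\}$ by $Ce^{-ct/\eta}$. Integrate in polar coordinates about $\zeta_0$. ∎

## 3. A determinant depending on a complex dilation

Fix $r>1$; constants may depend on $r$ and $\mathbb B$. Let
$$z\in\mathbb D_r=\{|z|<r\},\qquad \lambda\in\Lambda=\{\tfrac12<|\lambda|<3,\ -\tfrac{3\pi}8<\arg\lambda<\tfrac\pi{24}\}.$$
For $x,y\in\mathbb C^d$, with $(x-y)^2=\sum(x_j-y_j)^2$, put
$$k_\tau(x,y)=(4\pi\tau)^{-d/2}\exp\Big(-\frac{(x-y)^2}{4\tau}-\frac{f\tau}2(x_1+y_1)+\frac{f^2\tau^3}{12}+z\tau\Big).$$
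For imaginary $\tau$ this is the kernel of $e^{-\tau(H^0_f-z)}$ [AH]. It satisfies $(H_f^0-z)k_\tau=-\partial_\tau k_\tau$ in each variable.

To a path $\Gamma$ associate the operator on $L^2(\mathbb B)$ with kernel
$$\lambda^{d-2}\int_\Gamma k_\tau(\lambda x,\lambda y)\,d\tau .$$
For a small $\tau_0>0$ define:

- $G$, using the segment from $0$ to $\tau_0e^{-i\pi/3}$;
- $S^\pm$, using a path in the right half-plane from $\tau_0e^{-i\pi/3}$ to $\infty\, e^{\pm i\pi/3}$;
- $R^\pm=G+S^\pm$.

These operators are holomorphic in $(z,\lambda)$, and $S^\pm$ are trace class.

On the first segment $|\arg(\lambda^2/\tau)|<5\pi/12$. Hence
$$|G(x,y)|\le C\int_0^{\tau_0}t^{-d/2}e^{-c|x-y|^2/t}dt .$$
We can therefore fix $\tau_0$ so that $\|G\|\le1/(2r)$.

Put $p=2d$. The majorant above is bounded by a multiple of the kernel of $1_{\mathbb B}(1-\Delta)^{-1}1_{\mathbb B}$, which lies in the Schatten class of order $p$. Schatten norms of even integer order respect pointwise domination of kernels, so $\|G\|_p\le C$.

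**Lemma 2.** Let $\delta=\pm\operatorname{Im}z>0$, and assume
$$\lambda\in[1,2]\quad\text{or}\quad f\le c\delta. \tag{3}$$
Then $\|S^\pm\|_1\le C\delta^{-C}$. If $\lambda\in[1,2]$, then $R^\pm=1_{\mathbb B}(H^0_{\lambda^3f}-\lambda^2z)^{-1}1_{\mathbb B}$.

*Proof.* In the sectors $\pi/3\le|\arg\tau|\le\pi/2$,
$$\operatorname{Re}\tau^3\le-\tfrac83\operatorname{Re}\tau\,(\operatorname{Im}\tau)^2. \tag{4}$$
By (3), $\pm\operatorname{Im}\big(z-f\lambda(x_1+y_1)/2\big)\ge\delta/2$ for $x,y\in2\mathbb B$. So the path of $S^\pm$ can be moved to an arc of $|\tau|=\tau_0$ followed by the ray $\pm i[\tau_0,\infty)$. There the $(x,y)$-derivatives of order $j$ of the integrand are $O((1+|\tau|)^je^{-\delta|\tau|/2})$. Now (T1) gives the bound.

For real $\lambda$, the substitution $\tau=\lambda^2\tau'$ replaces $(f,z,\lambda)$ by $(\lambda^3f,\lambda^2z,1)$. The integral over $\pm i[0,\infty)$ is then the Laplace transform of the propagator, which is the resolvent. ∎

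For complex $V\in L^\infty(\mathbb B)$, put $T=\sum_{j=0}^{p-1}(-VG)^j$ and
$$D(z,\lambda,V)=\det\big[(1+VR^+)T\big]=\det\big[1-(VG)^p+VS^+T\big].$$
This function is holomorphic in all its arguments, and $D(z,\lambda,0)=1$.

If $\|V\|_\infty\le r$, then $T$ is invertible and $\|T^{-1}\|\le C$. So for real $V$ with $\|V\|_\infty\le r$ and for $\lambda\in[1,2]$, we have, with multiplicities,
$$D(z,\lambda,V)=0\iff\lambda^2z\text{ is a resonance of }H_{\lambda^3f}. \tag{5}$$

For such $V,\lambda$ and $z\in\mathbb C_+$, the resolvent identity gives $\|(1+VR^+)^{-1}\|\le C/\operatorname{Im}z$. By Lemma 2, both $(1+VR^+)T$ and its inverse then differ from $1$ by $O((\operatorname{Im}z)^{-C})$ in trace norm. Therefore
$$\big|\log|D(z,\lambda,V)|\big|\le C(\operatorname{Im}z)^{-C}\qquad(z\in\mathbb C_+\cap\mathbb D_r). \tag{6}$$

### The returning wave

For $z\notin[0,\infty)$ put
$$\kappa=\sqrt{-z}\quad(\operatorname{Re}\kappa>0),\qquad w=w(z)=e^{-4\kappa^3/(3f)} .$$
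On $\mathbb C_-$ we have $|w|=e^{\sigma/f}$. The map $z\mapsto-\frac43\kappa^3$ sends $\Sigma$ conformally onto the right half-plane.

By (4), the path of $S^+-S^-$ can be moved to the line $\tau=2u/f$, where $u=\kappa+it$ and $t\in\mathbb R$. This gives
$$S^+-S^-=wB_\lambda,$$
where $B_\lambda$ has kernel $\lambda^{d-2}B(\lambda x,\lambda y)$ and
$$B(x,y)=\frac{2i}f\int_{\mathbb R}\Big(\frac f{8\pi u}\Big)^{d/2}e^{-(2\kappa t^2+\frac23it^3)/f}\exp\Big(-\frac{f(x-y)^2}{8u}-u(x_1+y_1)\Big)dt. \tag{7}$$
The function $B$ is entire in $(x,y)$ and solves $(H_f^0-z)B=0$ in each variable.

Suppose $\operatorname{dist}(z,[0,\infty))\ge\delta$. Then $|u|\ge\operatorname{Re}\kappa\ge c\delta$. Estimating the Gaussian integral and using $fN\le1$, we get
$$|B(x,y)|\le e^{CN/\delta}\qquad\text{when all }|x_j|,|y_j|\le N. \tag{8}$$
Write $B=\sum b_{\alpha\beta}(z)x^\alpha y^\beta$. Cauchy's inequalities give
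$$|b_{\alpha\beta}(z)|\le e^{CN/\delta}N^{-|\alpha|-|\beta|}. \tag{9}$$

## 4. The upper bound

**Proposition 3.** Let $z\in\mathbb D_r$ with $\delta=-\operatorname{Im}z>0$, and assume (3). Uniformly for $s$ in a bounded subset of $\mathbb R$,
$$\sum_j\log\big(1+e^{s/f}s_j(B_\lambda)\big)\le M\big(\Psi(s)+C\varepsilon\delta^{-C}\big). \tag{10}$$
If $V$ is complex, $\|V\|_\infty\le f^{-1/p}$ and $\|V\|_\infty|w|\le e^{s/f}$, then
$$\log|D(z,\lambda,V)|\le M\big(\Psi(s)+C\varepsilon\delta^{-C}\big). \tag{11}$$

*Proof.* Consider the Hilbert space of power series $\psi=\sum\psi_\alpha x^\alpha$ with $\|\psi\|^2=\sum|\psi_\alpha|^2N^{2|\alpha|}$. This is the Hardy space of the polydisc of radius $N$. Let $\mathcal N$ be the closed subspace of solutions of $(H_f^0-z)\psi=0$.

By (8), $B$ is an element of $\mathcal N\otimes\mathcal N$ of norm at most $e^{CN/\delta}$. Define $J:\mathcal N\to L^2(\mathbb B)$ by $J\psi=\psi(\lambda\,\cdot)$. In an orthonormal basis of $\mathcal N$ we then have
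$$B_\lambda=J\tilde BJ^{\mathsf T},\qquad\|\tilde B\|\le e^{CN/\delta},$$
where ${}^{\mathsf T}$ denotes the transpose.

Suppose $\psi\in\mathcal N$ and $\psi_\alpha=0$ for all $\alpha\in\mathcal A$ with $|\alpha|<k$. Use the equation
$$\partial_1^2\psi=(-\Delta_{x'}+fx_1-z)\psi$$
and induction on $\alpha_1$. It follows that $\psi_\alpha=0$ for *all* $\alpha$ with $|\alpha|<k$. Thus $\|J\psi\|\le C(C/N)^k\|\psi\|$.

By the min–max principle, the singular values of $J$ are bounded by the numbers $C(C/N)^{|\alpha|}$, $\alpha\in\mathcal A$, arranged in decreasing order. By (T1), the left side of (10) is at most
$$\sum_{\alpha\in\mathcal A}\log\big(1+e^{\ell'(X-2|\alpha|)}\big),\qquad \ell'=\log N-C,\quad X=\frac{N(s_+\ell+C/\delta)}{\ell'} .$$
Now use $\log(1+e^t)\le t_++e^{-|t|}$, formula (2), and $\ell'=\ell(1+O(\varepsilon))$. This proves (10).

For (11), write
$$D=\det\big[1+\big(VS^-T-(VG)^p\big)+wVB_\lambda T\big].$$
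The middle term has trace norm at most $C\delta^{-C}/f\le C\delta^{-C}\varepsilon M$. Also $\|T\|\le C/f\le e^N$. Apply (T1), and then (10) with $s+1/\ell$ in place of $s$. ∎

**Proof of Theorem A.** Take $r\ge\|V\|_\infty$ arbitrarily large. For $\lambda\in[1,2]$ consider the subharmonic functions
$$v_{f,\lambda}=M^{-1}\log|D(\cdot,\lambda,V)|\quad\text{on }\mathbb D_r. \tag{12}$$
By (6) and (11), they have a common majorant $C|\operatorname{Im}z|^{-C}$ and tend to $0$ in $\mathbb C_+$. By (T3) they are precompact in $L^1_{\rm loc}(\mathbb D_r)$. So the positive measures $\Delta v_{f,\lambda}$ are locally uniformly bounded. By (5), $\Delta v_{f,1}=2\pi M^{-1}\nu_f$ on $\mathbb D_r$. ∎

## 5. A lower bound for the Taylor matrix of $B$

Fix $s>0$ and put
$$L=\lfloor sN/2\rfloor,\qquad\mathcal A_L=\{\alpha\in\mathcal A:|\alpha|\le L\},\qquad n=\#\mathcal A_L=O(N^{d-1}).$$
Let $b(z)$ be the $n\times n$ matrix $(b_{\alpha\beta}(z))_{\alpha,\beta\in\mathcal A_L}$. We show that (9) is sharp at the level of determinants.

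Put
$$a(t)=\operatorname{Ai}\big(f^{-2/3}(1+t)\big),\qquad h=fa'/a .$$
The standard Airy asymptotics give
$$|h(t)|\le C\quad(t\in\mathbb C,\ |t|\le\tfrac12),\qquad f^{-1/3}e^{4/(3f)}a(t)^2\ge c\,e^{-Ct/f}\quad(0\le t\le1). \tag{13}$$

**Lemma 4.** Let $\rho=\ell^{-1/2}$. For polynomials $P,Q$ on $\mathbb R^{d-1}$ of degree at most $L$,
$$\int_{|\xi|\le\rho}\big|P(\xi)+Q(\xi)h(|\xi|^2)\big|^2d\xi\ \ge\ e^{-CN\log\ell}\big(\|P\|^2+\|Q\|^2\big).$$

*Proof.* *Step 1.* Let $P,Q$ be polynomials of degree at most $L$ in one variable, and write $P+Qh=\sum\gamma_it^i$. We claim that
$$\|P\|+\|Q\|\le C^L\max_{i\le2L+1}|\gamma_i|. \tag{14}$$

The function $a$ is entire of order $3/2$, with zeros $-t_k<-1$. Consecutive $t_k$ in $[2,3]$ are $O(f)$ apart. Hadamard's factorization gives
$$h(t)=h(0)+f\sum_k\Big(\frac1{t+t_k}-\frac1{t_k}\Big).$$
Hence $\gamma_i=(-1)^if\sum_kt_k^{-i-1}Q(-t_k)$ for $i>L$. Writing $Q=\sum Q_jt^j$, we obtain
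$$-\sum_{j=0}^L\overline{Q_j}\,\gamma_{2L+1-j}=f\sum_kt_k^{-2L-2}|Q(-t_k)|^2 .$$

Since $fL\to0$, we can choose $L+1$ of the $t_k$ in $[2,3]$ with gaps at least $1/(2L)$. In Lagrange's interpolation formula at these points, the denominators are at least $j!(L-j)!/(2L)^L\ge C^{-L}$. So the right side above is at least $fC^{-L}\|Q\|^2$.

As $f\ge2^{-L}$, this proves (14) for $Q$. The bound for $P$ follows, because the $i$-th Taylor coefficient of $h$ is $O(2^i)$ by (13).

*Step 2.* Still in one variable, let $\|P\|^2+\|Q\|^2=1$ and $g(t)=P(t)+Q(t)h(t^2)$. Apply (14) to the even and odd parts of $g$. It shows that some Taylor coefficient of $g$ of index at most $4L+3$ has modulus at least $C^{-L}$.

Let $g^*$ be the Taylor polynomial of $g$ of degree $8L$. By (T2),
$$\Big(\int_0^1|g^*(\rho t)|^2t^{d-2}dt\Big)^{1/2}\ge C^{-L}\rho^{4L+3}.$$
Since $|g|\le C$ on the disc $|t|\le1/2$, we have $|g-g^*|\le C(2\rho)^{8L}$ on $[0,\rho]$. This error is negligible because $\rho\to0$. Therefore
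$$\int_0^\rho|g(t)|^2t^{d-2}dt\ge e^{-CN\log\ell}.$$

*Step 3.* For polynomials on $\mathbb R^{d-1}$, apply Step 2 to $t\mapsto P(t\omega)$ and $t\mapsto Q(t\omega)$, and integrate over $\omega\in S^{d-2}$. Applying (T2) on the unit ball to each homogeneous part of $P$ gives $\int\|P(\cdot\,\omega)\|^2d\omega\ge C^{-L}\|P\|^2$. The same holds for $Q$. ∎

**Proposition 5.** Every nondegenerate closed segment $I\subset\mathbb D_r\setminus[0,\infty)$ contains a point $z_0$, depending on $f$, such that
$$\log|\det b(z_0)|\ge-2\ell\sum_{\alpha\in\mathcal A_L}|\alpha|-C\varepsilon M. \tag{15}$$

*Proof.* We first prove (15) at $z=-1$. For $\lambda=1$, Stone's formula and the Airy eigenfunction expansion of $H_f^0$ give
$$wB(x,y)=\frac{i\,f^{-1/3}}{(2\pi)^{d-2}}\int_{\mathbb R^{d-1}}e^{i\xi\cdot(x'-y')}\,a(fx_1+|\xi|^2)\,a(fy_1+|\xi|^2)\,d\xi ,$$
with $w=e^{-4/(3f)}$.

For $(\beta_\alpha)\in\mathbb C^{\mathcal A_L}$ put
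$$P(\xi)=\sum_{\alpha_1=0}\beta_\alpha(i\xi)^{\alpha'},\qquad Q(\xi)=\sum_{\alpha_1=1}\beta_\alpha(i\xi)^{\alpha'} .$$
Differentiating at $x=y=0$ gives
$$-i\sum_{\alpha,\gamma\in\mathcal A_L}\alpha!\,\gamma!\,b_{\alpha\gamma}(-1)\beta_\alpha\overline{\beta_\gamma}
=\frac{f^{-1/3}}{(2\pi)^{d-2}w}\int a(|\xi|^2)^2\,\big|P(\xi)+Q(\xi)h(|\xi|^2)\big|^2d\xi .$$
Note that $\rho^2/f=N$. So by (13) and Lemma 4, every eigenvalue of this Hermitian form is at least $e^{-CN\log\ell}$. Since $\alpha!\le f^{-|\alpha|}$ on $\mathcal A_L$ and $nN\log\ell=O(\varepsilon M)$, inequality (15) holds at $z=-1$.

On compact subsets of $\mathbb D_r\setminus[0,\infty)$, expanding the determinant and using (9) gives
$$\log|\det b(z)|\le-2\ell\sum_{\alpha\in\mathcal A_L}|\alpha|+C\varepsilon M .$$
Divide $\det b$ by the exponential of this upper bound, and apply Lemma 1 with $K=\{-1\}$. ∎

## 6. The upper bound is attained at a complex point

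Let $W\ge0$ be supported in $\mathbb B$, with $\|W\|_\infty=1$. Let $s>0$ be such that
$$\Omega_s=\{z\in\Sigma\cap\mathbb D_r:\sigma(z)>s\}$$
is nonempty. In the coordinate $-\frac43\kappa^3$, this set is the intersection of a disc and a half-plane. So it is connected, meets the ray $\arg z=-\pi/3$, and has positive distance from $\mathbb R$.

On $\Omega_s\times\Lambda$ define the holomorphic function
$$\Phi(z,\lambda)=D\big(z,\lambda,g(z)W\big),\qquad g(z)=i^{d+1}e^{s/f}/w(z).$$
Here $|g|<1$. This choice of coupling makes the upper bound (11) constant:
$$\log|\Phi|\le M(\Psi(s)+C\varepsilon)\quad\text{on }\Omega_s\times\Lambda. \tag{16}$$

**Proposition 6.** Let $I_0\subset\Omega_s$ be a nondegenerate closed segment of the ray $\arg z=-\pi/3$. Let $z_0\in I_0$ be given by Proposition 5, and let $\lambda_0=e^{-i\pi/3}$. Then
$$\log|\Phi(z_0,\lambda_0)|\ge M(\Psi(s)-C\varepsilon).$$

*Proof.* All operators are evaluated at $(z_0,\lambda_0)$. There $w>0$, so $g=i^{d+1}|g|$, and $|g|\le e^{-c/f}$.

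*Step 1: the main term is skew-adjoint.* As the path for $S^+$, take an arc of $|\tau|=\tau_0$ followed by the ray $\tau=te^{i\pi/3}$, $t\ge\tau_0$. The arc contributes $O(1)$ in trace norm. The ray contributes the kernel
$$-i^{-d}\int_{\tau_0}^\infty(4\pi t)^{-d/2}\exp\Big(\frac{|x-y|^2}{4t}-\frac{ft}2(x_1+y_1)-\frac{f^2t^3}{12}+|z_0|t\Big)dt .$$
This is $i^{-d}$ times a real symmetric kernel. Hence
$$gW^{1/2}S^+W^{1/2}=iA+Z,\qquad A=A^*,\quad\|Z\|_1\le C|g|.$$
Since also $S^+=wB_{\lambda_0}+S^-$, Lemma 2 gives
$$\big\|A-i^de^{s/f}W^{1/2}B_{\lambda_0}W^{1/2}\big\|_1\le C|g|. \tag{17}$$
Together with (10), this implies
$$\|A(1+iA)^{-1}\|_1\le\sum_j\min(1,s_j(A))\le CM .$$

Put $G'=gW^{1/2}GW^{1/2}$. Factoring the determinant and using $\det(1+XY)=\det(1+YX)$, we get
$$\Phi(z_0,\lambda_0)=\det\big(1-(gWG)^p\big)\,\det\big(1+(1+G')^{-1}(iA+Z)\big).$$
The first factor tends to $1$. For the second, use the identity
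$$1+(1+G')^{-1}(iA+Z)=\Big[1+(1+G')^{-1}(Z-iG'A)(1+iA)^{-1}\Big](1+iA).$$
The bracket differs from $1$ by $O(|g|M)=o(1)$ in trace norm. Since $A$ is self-adjoint, we conclude that
$$|\Phi(z_0,\lambda_0)|\ge\frac12\prod_j\big(1+s_j(A)^2\big)^{1/2}\ge\frac12\prod_{j\le n}\frac{s_j(A)+2}3 . \tag{18}$$

*Step 2: the singular values of $A$.* Let $B^\sharp$ be the part of the Taylor series of $B$ with $|\alpha|,|\beta|\le(s+1)N$. By (9),
$$\|B_{\lambda_0}-B^\sharp_{\lambda_0}\|\le e^{CN}(C/N)^{(s+1)N}\le e^{-s/f}.$$

Let $b^\sharp$ be the coefficient matrix of $B^\sharp$. Let $\mathcal J$ map a vector $(\beta_\alpha)_{|\alpha|\le(s+1)N}$ to $W^{1/2}\sum\beta_\alpha(\lambda_0x)^\alpha$. Then
$$W^{1/2}B^\sharp_{\lambda_0}W^{1/2}=\lambda_0^{d-2}\mathcal Jb^\sharp\mathcal J^{\mathsf T}.$$
By (T2), $\mathcal J$ has a left inverse of norm at most $e^{CN}$. Also $b(z_0)$ is a submatrix of $b^\sharp$. With (17), these facts give
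$$s_j(A)+2\ge e^{s/f-CN}s_j(b(z_0))\qquad(j\le n).$$
Insert this in (18), and use (15), $1/f=N\ell$ and (2):
$$\log|\Phi(z_0,\lambda_0)|\ge\ell\sum_{\alpha\in\mathcal A_L}(sN-2|\alpha|)-C\varepsilon M\ge M(\Psi(s)-C\varepsilon).\qquad∎$$

## 7. Proof of Theorem B

Choose $\mathbb B$ to contain the supports of all elements of $\mathcal V$, and normalize $\|W\|_\infty=1$. Put $f_k=8^{-k}$. Every small field strength has the form $\lambda^3f_k$ with $\lambda\in[1,2]$. In Steps 1 and 2, the quantities $D,\Phi,M,\ell,\varepsilon$ are taken at $f=f_k$, with $k$ large.

A *test* is a triple $(r,\mathcal O,\eta)$. Here $r\ge2$ is an integer, $\mathcal O\subset\Sigma\cap\mathbb D_r$ is a closed disc with rational centre and radius, and $\eta>0$ is rational. Given a test, let $\mathcal E_k$ be the set of $(\lambda,V)\in[1,2]\times\mathcal V$ with $\|V\|_\infty\le r$ and
$$\max_{z\in\mathcal O}\log|D(z,\lambda,V)|<M\big(\min_{\mathcal O}U-3\eta\big).$$
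We first prove that
$$\sum_k\operatorname{meas}\mathcal E_k<\infty. \tag{19}$$

**Step 1: passing to real dilations.** Choose $0<s<\min_{\mathcal O}\sigma$ with $\Psi(s)\ge\min_{\mathcal O}U-\eta$. Normalize $\Phi$ by its upper bound (16), and apply Lemma 1 on $\Omega_s\times\Lambda$ with
$$K=I_0\times\{\lambda_0\},\qquad I=(\text{a diameter of }\mathcal O)\times[1,2].$$
By Proposition 6, the subset of $I$ where $\log|\Phi|<M(\Psi(s)-\eta)$ has measure at most $Ce^{-c/\varepsilon}$. So for all $\lambda\in[1,2]$ outside a set of measure $Ce^{-c/\varepsilon}$, there is $z\in\mathcal O$ with
$$\log|D(z,\lambda,g(z)W)|\ge M(\Psi(s)-\eta). \tag{20}$$

**Step 2: passing to real potentials.** Fix such a pair $(z,\lambda)$. On the complexification $\mathcal V_{\mathbb C}$, put
$$\chi(t)=\max\{\log|D(z,\lambda,V)|:V\in\mathcal V_{\mathbb C},\ \|V\|_\infty\le t\}.$$
By the three-circles theorem, $\chi$ is a convex function of $\log t$. We have $\chi(1)\ge0$ because $D(z,\lambda,0)=1$, and $\chi(f^{-1/p})\le CM$ by (11). So for each fixed $t_0>1$,
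$$\chi(t_0)-\chi(1)\le CM/\ell .$$

Choose $t_0$ so that the ball $\{\|V\|_\infty<t_0\}$ contains a closed real cube containing $\{V\in\mathcal V:\|V\|_\infty\le r\}$. Apply Lemma 1 on this ball to $e^{-\chi(t_0)}D(z,\lambda,\cdot)$, with $K$ the closed unit ball. For all $V$ in the cube outside a set of measure $Ce^{-c\ell}$, we get
$$\log|D(z,\lambda,V)|\ge\chi(1)-\eta M\ge M(\Psi(s)-2\eta).$$
The last inequality uses (20) and $|g|<1$.

The constants do not depend on $(z,\lambda)$. Hence
$$\operatorname{meas}\mathcal E_k\le Ce^{-c/\varepsilon}+Ce^{-c\ell}\le Ce^{-ck/\log k},$$
which proves (19).

**Step 3: the exceptional sets.** There are countably many tests. By (19) and Tonelli's theorem, almost every $V\in\mathcal V$ satisfies
$$\sum_k\operatorname{meas}\{\lambda:(\lambda,V)\in\mathcal E_k\}<\infty$$
for every test. Fix such a $V$.

For the $i$-th test, the set $E_i=\bigcup_k\{\lambda^3f_k:(\lambda,V)\in\mathcal E_k\}$ has finite logarithmic measure. Choose $\delta_i\in(0,1)$ so that $E_i\cap(0,\delta_i)$ has logarithmic measure at most $2^{-i}$. Let $E$ be the union of the sets $E_i\cap(0,\delta_i)$.

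**Step 4: identifying the limit.** Let $F_j=\lambda_j^3f_{k_j}\to0$ be field strengths outside $E$. It suffices to prove the limit formula along a subsequence, so assume $\lambda_j\to\lambda$.

Fix an integer $r\ge\max(2,\|V\|_\infty)$, and let $v_j=v_{f_{k_j},\lambda_j}$ be as in (12). This sequence is precompact in $L^1_{\rm loc}(\mathbb D_r)$. Let $v$ be a subharmonic limit point.

By (6) and (11), $v\le U$ everywhere and $v=0$ in $\mathbb C_+$. The maximum principle gives $v=0$ on the connected set $\mathbb D_r\setminus\overline\Sigma$.

For each test with this $r$, we have $(\lambda_j,V)\notin\mathcal E_{k_j}$ for large $j$. By (T3), it follows that $\max_{\mathcal O}v\ge\min_{\mathcal O}U$ for every rational closed disc $\mathcal O\subset\Sigma\cap\mathbb D_r$. Shrink $\mathcal O$ to a point and use the upper semicontinuity of $v$. This gives $v\ge U$ in $\Sigma\cap\mathbb D_r$.

Thus $v_j\to U$ in $L^1_{\rm loc}(\mathbb D_r)$ for every large $r$. Take Laplacians and use (1) and (5). For $\phi\in C_c(\mathbb C)$ we obtain
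$$\frac1{M(f_{k_j})}\int\phi\,d\nu_{F_j}\longrightarrow\int\phi(\lambda^2z)\,d\mu(z)=\lambda^{-3d}\int\phi\,d\mu ,$$
where the equality follows from the homogeneity of $\mu$. Since $M(F_j)/M(f_{k_j})\to\lambda^{-3d}$, Theorem B follows. ∎

## 8. Proof of Theorem C

Take $\lambda=1$. On $\Sigma$ use the conformal coordinate $-\frac43\kappa^3=\sigma+i\theta$. In this coordinate choose a closed rectangle
$$\mathcal R=[\sigma_1,\sigma_2]\times[\theta_1,\theta_2]\subset\mathcal O .$$
Consider the integers $m$ for which $2m/N$ lies in the middle third of $[\sigma_1,\sigma_2]$. There are at least $cN$ of them, and they satisfy $fm=O(1/\ell)$. All estimates below are uniform in these $m$ and in $z$ near $\mathcal R$.

Let $Y$ be a spherical harmonic of degree $m$ on $S^{d-2}$. Write $\rho=|x'|$ and $\rho'=|y'|$. Let $\mathcal H_Y\subset L^2(\mathbb B)$ consist of the functions $Y(x'/\rho)\psi(x_1,\rho)$. We identify it with $L^2(\rho^{d-2}d\rho\,dx_1)$ on a half-disc. By rotation invariance, $V$ and $R^\pm$ preserve $\mathcal H_Y$, and their action depends only on $m$.

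**Step 1: $R^-$ is small on $\mathcal H_Y$.** Since $\operatorname{Im}z\le-c$, Lemma 2 and local elliptic regularity show that $R^-:L^2(\mathbb B)\to H^1(\mathbb B)$ is uniformly bounded. On $\mathcal H_Y$, the angular derivatives give $\|\psi\|_{L^2}\le Cm^{-1}\|\nabla\psi\|_{L^2}$. So $R^-=O(1/m)$ on $\mathcal H_Y$.

**Step 2: $wB_1$ is nearly of rank one on $\mathcal H_Y$.** The Funk–Hecke formula gives, for small complex $t$ and uniformly in $m$,
$$\int_{S^{d-2}}e^{t\omega\cdot\omega'}Y(\omega')\,d\omega'=\frac{2\pi^{(d-1)/2}(t/2)^m}{\Gamma(m+\frac{d-1}2)}\,\big(1+O(|t|^2)\big)Y(\omega).$$
Apply this in (7) with $t=f\rho\rho'/(4u)$. On $\mathcal H_Y$, the operator $wB_1$ has kernel
$$c_{m,f}\,(\rho\rho')^m\int u^{-d/2}e^{\varphi(u)/f}e^{-u(x_1+y_1)}(1+O(f))\,du .$$
The integral is over any vertical line with $\operatorname{Re}u\ge c$, and
$$\varphi(u)=\tfrac23u^3+2zu-fm\log u .$$
The constant $c_{m,f}>0$ does not depend on $z$. By Stirling's formula,
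$$\log c_{m,f}=-m\ell-m\log m+O(N)=-2m\ell+o(1/f).$$

The function $\varphi$ has a critical point $u_0=\kappa+O(1/\ell)$, holomorphic in $z$. On the vertical line through $u_0$, we have $\operatorname{Re}\varphi''=4\operatorname{Re}u_0+O(1/\ell)\ge c$. Therefore
$$\operatorname{Re}\big(\varphi(u_0+it)-\varphi(u_0)\big)\le-ct^2\qquad(t\in\mathbb R).$$
Rescale $t$ by $\sqrt f$ and use dominated convergence. The integral equals
$$i\Big(\frac{\pi f}{2\kappa}\Big)^{1/2}\kappa^{-d/2}e^{\varphi(u_0)/f}\big(e^{-\kappa(x_1+y_1)}+o(1)\big).$$

With integrals taken against $\rho^{d-2}d\rho\,dx_1$, put
$$I_m=\int|V|\rho^{2m},\qquad q_m(\kappa)=I_m^{-1}\int V\rho^{2m}e^{-2\kappa x_1},$$
$$\gamma_m(z)=i\,I_m\,c_{m,f}\Big(\frac{\pi f}{2\kappa}\Big)^{1/2}\kappa^{-d/2}e^{\varphi(u_0)/f}.$$
We have $\log I_m=O(m)$ and $\frac{d}{dz}\varphi(u_0)=2u_0$. Hence
$$f\log|\gamma_m(z)|=\sigma(z)-\frac{2m}N+o(1),\qquad f\,\frac{\gamma_m'(z)}{\gamma_m(z)}=2\kappa+o(1). \tag{21}$$

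Let $V_1=|V|^{1/2}$ and $V_2=V_1\operatorname{sgn}V$. Steps 1 and 2 show that, in operator norm on $\mathcal H_Y$,
$$1+V_1R^+(z)V_2=1+\gamma_m(z)\big(\Pi_m(z)+o(1)\big)+o(1). \tag{22}$$
Here $\Pi_m(z)$ is the rank one operator with kernel
$$I_m^{-1}V_1(x)V_2(y)(\rho\rho')^me^{-\kappa(x_1+y_1)} .$$
It is uniformly bounded, as is its $z$-derivative, and its trace is $q_m(\kappa)$.

**Step 3: the trace does not degenerate.** The $q_m$ form a locally bounded family of entire functions of $\kappa$. The region $\{\rho\le\varrho\}$ contributes a vanishing fraction of $I_m$ as $m\to\infty$. So the sign hypothesis gives $|q_m(0)|\to1$.

Thus no limit of the $q_m$ vanishes identically, and so none vanishes on an arc. By compactness there is $c>0$ with the following property. For each of our $m$, we have $|q_m|\ge c$ on some square of side $c$ in $\mathcal R$ whose centre lies on the line $\sigma=2m/N$.

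By (21) and the intermediate value theorem, every horizontal line across this square contains a point $z_*$ with $|\gamma_m(z_*)|=1$.

**Step 4: producing resonances.** Put $z=z_*+f\zeta$ with $\zeta$ bounded, and $\kappa_*=\kappa(z_*)$. By (21), the operator (22) equals
$$1+\gamma_m(z_*)e^{2\kappa_*\zeta}\,\Pi_m(z_*)+o(1).$$
Without the error term, it fails to be invertible exactly when
$$1+\gamma_m(z_*)\,q_m(\kappa_*)\,e^{2\kappa_*\zeta}=0 .$$
This equation has a simple root with $|\zeta|\le C$. On a small circle of fixed radius about that root, the inverse of the operator without the error term is uniformly bounded.

By the operator Rouché theorem [GS], there is a point within $Cf$ of $z_*$ where (22) is not invertible. At that point $1+VR^+$ has a null vector in $\mathcal H_Y$ for every $Y$ of degree $m$.

Choose horizontal lines separated by a large multiple of $f$. This gives at least $c/f$ distinct such points in $\mathcal O$ for each $m$. The spherical harmonics of degree $m$ on $S^{d-2}$ span a space of dimension at least $cm^{d-3}$. Null vectors of different degrees are orthogonal, and the multiplicity of a resonance is at least the dimension of the null space. Therefore
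$$\nu_f(\mathcal O)\ge cN\cdot N^{d-3}\cdot f^{-1}=c\,f^{1-d}\ell^{\,2-d}.\qquad∎$$
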